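\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{{\kappa'}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cle}{\mathfrak{cle}}
\newcommand{\lqg}{\mathfrak{lqg}}
\newcommand{\be}{\mathfrak{be}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the critical mating of trees theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aru, Holden, Powell and Sun proved that the mating of trees coupling of a quantum disk, a space-filling SLE and a Brownian cone excursion has a limit at the critical point $\gamma=2$. The limit couples a critical Liouville quantum gravity disk and an independent uniform CLE$_4$ exploration with a Brownian half-plane excursion. We give a shorter proof of their theorem in full. A two-point martingale estimate yields Hausdorff convergence of the loops. A comparison of the exploration tree with the Brownian tree, made at random points, yields convergence of separation times and of areas.
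\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Mating of trees encodes a random surface, together with a random curve on it, by a planar Brownian motion. In the theorem of Duplantier, Miller and Sheffield \cite{DMS}, the surface is a $\gamma$-Liouville quantum gravity (LQG) surface with $\gamma<2$, and the curve is an independent space-filling SLE$_\kp$ with $\kp=16/\gamma^2$. The Brownian motion records the boundary lengths on the two sides of the curve. All three objects degenerate as $\gamma\uparrow2$: the measures vanish, the curve circles the boundary ever faster, and the two lengths become perfectly correlated.

Aru, Holden, Powell and Sun \cite{AHPS} showed that the picture nevertheless has a limit after renormalization. It involves a critical LQG disk, the uniform exploration of the conformal loop ensemble CLE$_4$ due to Werner and Wu \cite{WW}, and a Brownian half-plane excursion. Their theorem gives a geometric meaning to the growth-fragmentation of A\"id\'ekon and Da Silva \cite{AD}, and it underlies Kammerer's comparison of distances on CLE$_4$ \cite{Kam}. See \cite{KKMT} for recent work on such distances.

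The proof in \cite{AHPS} is the only one we know. Much of its length is due to one difficulty: convergence of Loewner chains does not detect thin bottlenecks, while the loops and the order of the points depend on them. Our aim is a short proof of the same theorem.

\subsection{Contributions}

The precise result is Theorem \ref{thm:main}. Informally it reads as follows.

\begin{theorem}[\cite{AHPS}]
As $\gamma\uparrow2$, the space-filling SLE, the quantum disk and their Brownian encoding converge jointly in law to a triple $(\cle,\lqg,\be)$. Here $\cle$ is a uniform CLE$_4$ exploration with a fair coin at each branch point, $\lqg$ is an independent critical disk, and $\be$ is a half-plane excursion $(A,B)$. The process $A$ measures a quantum distance to the boundary and $B$ records boundary lengths. The pair $(\cle,\lqg)$ determines $\be$, but not conversely.
\end{theorem}

The proof is simplified in five places.
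\begin{itemize}
\item \emph{Branches.} One time change and one use of It\^o's formula replace the truncated Loewner chains and the Bessel excursion computations.
\item \emph{Loops.} A martingale estimate shows that a loop is rarely visible from two distant points. This gives Hausdorff convergence without whole-plane CLE or inversion invariance.
\item \emph{Brownian functionals.} Away from their endpoint, the cone excursions converge in total variation, so that only one path has to be studied.
\item \emph{Separation times.} We read these off from the tree coded by $A$, using no information on the law of the order or on Hausdorff limits of loops. Areas then follow from the law of large numbers.
\item \emph{Order.} A bounded martingale replaces the convergence of chordal SLE curves proved in \cite{KS}.
\end{itemize}

No result of \cite{AHPS} is used, but several ideas are theirs: the coordinates $(A,B)$, the use of quantum disks to exclude bottlenecks, the symmetry exchanging two points, the identification of ancestor-free sets by inclusion and equality in law, and the recovery of $(A,B)$ from the components cut out. The martingale in Section \ref{sec:coin} is the one behind Cardy's formula, as used by Dub\'edat \cite{Dub}. The covariation in Section \ref{sec:loops} is familiar from level lines of the free field \cite{SS}, and the summation over scales there follows the pattern of \cite{RS}. The boundary layer estimate in Section \ref{sec:disk} adapts an argument of Huang, Rhodes and Vargas \cite{HRV}.

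\subsection{Outline}

Section 2 treats single branches and loops. Section 3 treats the quantum disk and the Brownian excursion. Section 4 identifies the limit of the whole ordered tree, and Section 5 states and proves the main theorem. We write
\[
\eps=2-\gamma,\qquad \kp=16/\gamma^2,\qquad \alpha=1-4/\kp,\qquad \cQ=\mathbb Q^2\cap\D .
\]
The parameter $\eps$ is always small, and the constants $c,C>0$ do not depend on it. Objects without a superscript $\eps$ are critical, except within computations at fixed $\eps$.

\section{Convergence of SLE branches and CLE loops as $\kp\downarrow4$}

\subsection{Background on the explorations}

A radial Loewner chain $\mathbf D=(D(t))_{t\ge0}$ aimed at $0$ has uniformizing maps $f_t:\D\to D(t)$ with $f_t(0)=0$ and $f_t'(0)=e^{-t}$. Put $g_t=f_t^{-1}$. Chains \emph{converge} if $f_t(x)$ converges locally uniformly in $(t,x)$. This holds if the driving functions converge almost everywhere \cite[Proposition 6.1]{QLE}. A chain $\mathbf D_z$ aimed at $z$ is the image of a chain aimed at $0$ under the automorphism of $\D$ that fixes $1$ and sends $0$ to $z$.

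Let $\sigma_{z,w}=\sup\{t:w\in D_z(t)\}$ be the \emph{separation time}. Let $G_t(z,w)$ be the Green function of $D_z(t)$, set to $0$ from time $\sigma_{z,w}$ on. Suppose that chains aimed at $z^\eps\to z$ converge, that $w^\eps\to w\neq z$, and that $t^\eps\to t\in[0,\infty]$. Then
\begin{equation}\label{eq:green}
G^\eps_{t^\eps}(z^\eps,w^\eps)\ \text{ has a positive limit if }t<\sigma_{z,w},\text{ and tends to }0\text{ otherwise.}
\end{equation}
Indeed, if the image of $w^\eps$ stays in a compact subset of $\D$ along a subsequence, then $t<\infty$ by Koebe's theorem, and $w\in D_z(t)$. In particular $\liminf\sigma^\eps_{z^\eps,w^\eps}\geq\sigma_{z,w}$. We also recall Hadamard's formula. For a chain aimed at $0$ with driving function $W$, put $P_t=\re\frac{W_t+g_t(w)}{W_t-g_t(w)}$. Then
\begin{equation}\label{eq:had}
dG_t(0,w)=-P_t\,dt,\qquad\text{and the clock of the same chain aimed at $w$ runs at speed }P_t^2 .
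\end{equation}

For $\eps>0$, the SLE$_\kp(\kp-6)$ \emph{branch} towards $0$ is defined from a Brownian motion $\mathsf b$ by
\begin{equation}\label{eq:sde}
d\theta_t=\sqrt\kp\,d\mathsf b_t+\frac{\kp-4}2\,dV_t,\qquad V_t=\int_0^t\cot(\theta_s/2)\,ds,\qquad O_t=e^{-iV_t},\qquad W_t=O_te^{i\theta_t}.
\end{equation}
Here $\theta$ starts at $0$ and reflects instantaneously in $[0,2\pi]$, and $O$ is the force point. Color the counterclockwise arc from $O_t$ to $W_t$ red and the rest of the circle blue. For any target $z$, the corresponding angle $\theta_z$ is $2\pi$ times the harmonic measure of the red boundary seen from $z$. A \emph{reset time} is a time with $\theta_z\in\{0,2\pi\}$, that is, a time when the domain is monocolored. The intervals between reset times are \emph{excursions}. An excursion that ends at the opposite value is a \emph{crossing}.

We use the following standard facts \cite{SW05,She,IG4}.
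\begin{itemize}
\item[(E1)] Branches towards countably many targets can be coupled so that any two agree, up to time change, until their targets are separated, and are conditionally independent afterwards. The resulting process is Markov and invariant under the automorphisms fixing $1$. Started in a red domain, it is the mirror image of the process started in a blue one. Each separation creates two components, of which exactly one is monocolored. We write $z\prec w$ if $z$ lies in that one, and $\mathcal O^\eps_{z,w}=1_{\{z\preceq w\}}$. The counterclockwise space-filling SLE$_\kp$ visits points in this order.
\item[(E2)] From a stopping time within an excursion, the branch is a chordal SLE$_\kp$ aimed at the force point, until the target is cut off from that point. Continuing the curve of the $i$th crossing of $\theta_z$ all the way to the force point gives the $i$th CLE$_\kp$ loop $\cL^\eps_{z,i}$ around $z$. The domain at the end of the crossing is the component of $z$ in the complement of this loop. If $w$ lies in the domain where the loop starts, then the branch towards $w$ follows the loop during exactly one excursion, which we call the \emph{$w$-excursion} of the loop. The loop lies in the closed hull of this excursion.
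\end{itemize}

The \emph{uniform CLE$_4$ exploration} is defined similarly. Now $\theta$ is a reflected Brownian motion of speed $4$. On each excursion $[t_0,t_1]$ we set $O_t=\xi\exp(-i\int_{t_0}^t\cot(\theta_s/2)\,ds)$ and $W_t=O_te^{i\theta_t}$, where the phases $\xi$ of the excursions are independent and uniform on $\partial\D$. We use the following facts \cite{WW,SW12}.
\begin{itemize}
\item[(E3)] Each excursion traces a simple loop which meets the boundary of the current domain only at its root. The loop surrounds the target if and only if the excursion is a crossing. Branches can be coupled to agree until separation and continue independently afterwards, in a M\"obius invariant way. The loops then form a nested CLE$_4$, denoted by $\Gamma$, and a.s.\ avoid any given point. The loops $\cL_{z,i}$ traced by the crossings of $\theta_z$ are disjoint Jordan curves in $\D$ that shrink to $z$. They and $\theta_z$ are determined by $\mathbf D_z$.
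\end{itemize}

\subsection{Convergence of the branches}

We say that \emph{branches converge} if $\theta$ converges locally uniformly and, for each rational $q>0$, so does the excursion straddling $q$. The latter means that its endpoints converge and that $W$ converges uniformly on it (extended by constants). Since the limiting reset times have zero Lebesgue measure, the Loewner chains then converge.

\begin{proposition}\label{prop:branch}
The SLE$_\kp(\kp-6)$ branch converges in law to the branch of the uniform exploration.
\end{proposition}

\begin{proof}
Let $s$ be the scale function of $\theta^\eps$, given by $s'(x)\propto\sin(x/2)^{-2\alpha}$, $s(0)=0$ and $s(2\pi)=2\pi$. Let $(\beta_v)$ be a standard Brownian motion reflected in $[0,2\pi]$. For every $\eps$ we realize $\theta^\eps$ as $s^{-1}(\beta)$, run with the clock
\[
dt=\frac{dv}{\kp\,s'(s^{-1}(\beta_v))^2}.
\]
This rate is bounded and tends to $1/4$ almost everywhere, and $s$ tends to the identity. Hence $\theta^\eps\to\beta_{4\,\cdot}$ locally uniformly. The excursions of each $\theta^\eps$ are those of $\beta$, and their endpoints converge. On $(0,\pi]$ we have $s'(x)\asymp x^{-2\alpha}$ and $s(x)\asymp x^{1-2\alpha}$, so by symmetry
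\begin{equation}\label{eq:dom}
|dV|\le C\,\frac{dv}{\operatorname{dist}(\beta_v,\{0,2\pi\})}.
\end{equation}
The right side is integrable over each excursion. By dominated convergence, the increments of $V$ converge uniformly on each excursion.

It remains to show that the values of $O$ at the starts of the excursions become independent uniform phases. Start from $\theta=0$ and let $\rho$ be the hitting time of $r=\sqrt{\kp-4}$. For an integer $k\ne0$,
\[
d(\theta e^{-ikV})=\sqrt\kp\,e^{-ikV}d\mathsf b+\tfrac12r^2e^{-ikV}dV-ik\,\theta\cot(\theta/2)\,e^{-ikV}dt .
\]
We have $|\int_0^\rho e^{-ikV}dV|\le2$ and $\theta\cot(\theta/2)\le2$. Also $\E\rho\le r^2/4$, because $\theta^2-\kp t$ is a submartingale up to $\rho$. Taking expectations gives
\begin{equation}\label{eq:mix}
|\E\,e^{-ikV_\rho}|\le2|k|r\longrightarrow0 .
\end{equation}

Fix $0<v_1<\dots<v_m$. Let $\xi_j$ be the value of $O$ at the start of the excursion of $\beta$ straddling $v_j$, and let $\xi_0=1$. Let $E$ be the event that these excursions are distinct. It suffices to show that
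\[
\E\Big[\Phi(\beta)1_E\prod_{l}(\xi_l/\xi_{l-1})^{k_l}\Big]\to0
\]
whenever $\Phi$ is bounded and continuous and some $k_j\ne0$. Go to the first reset time after $v_{j-1}$ (time $0$ if $j=1$), and delete the piece of path that takes $\theta$ from there to distance $r$ from its reset value. This piece has vanishing size and duration. Deleting it changes $\Phi$ by $o(1)$ in probability, and with high probability changes neither $E$ nor the selected excursions. The product is then $e^{-ik_j\Delta V}$ times a function of the remaining path, where $\Delta V$ is the increment over the piece. Given the reset value, the piece is independent of the remaining path, so \eqref{eq:mix} applies.
\end{proof}

\subsection{Convergence of the loops}\label{sec:loops}

\begin{proposition}\label{prop:loops}
Jointly with the branch towards $z$, the loops $\cL^\eps_{z,i}$, $i\ge1$, converge in law to $\cL_{z,i}$ in the Hausdorff metric.
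\end{proposition}

We may take $z=0$. Let $D^\eps$ be the domain at the start of the first crossing, and let $f^\eps:\D\to D^\eps$ be its uniformizing map. Write $\cL^\eps_{0,1}=f^\eps(\lambda^\eps)$, where $\lambda^\eps$ is a closed curve in $\overline\D$. Define $D,f,\lambda$ likewise for $\eps=0$. The danger is that $f^\eps$ stretches a tiny part of $\lambda^\eps$ along a long fjord. To exclude this, call the loop \emph{visible} from $w\in D^\eps$ if it has diameter at least $1/4$ once $(D^\eps,w)$ is mapped conformally to $(\D,0)$.

\begin{lemma}\label{lem:two}
For all $w\in\D\setminus\{0\}$ and all small $\delta>0$,
\[
\PP\big(w\in D^\eps,\ G_{D^\eps}(0,w)\le\delta,\text{ and the loop is visible from }w\big)\le C\delta^{1/4}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:loops} given Lemma \ref{lem:two}]
We first control $f^\eps$ on $\lambda^\eps$. Write $p_k=(1-2^{-k})p/|p|$. Suppose that some $p\in\lambda^\eps$ with $|p|\ge|p_k|$ satisfies
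\[
2^{-k}|(f^\eps)'(p_k)|\ge2^{-k/10}.
\]
By Koebe's theorem, some point $w$ of a fixed grid of mesh $c2^{-k/10}$ is within hyperbolic distance $1/100$ of $f^\eps(p_k)$ in $D^\eps$. Thus $G_{D^\eps}(0,w)\le C2^{-k}$. The curve $\lambda^\eps$ contains $p$ and, since it surrounds $0$, it meets the radius opposite to $p$. Moving $p_k$ to the origin puts these two points at distance at least $1/2$, so the loop is visible from $w$. By the lemma and a union bound, our supposition has probability at most $C2^{k/5}2^{-k/4}$. Sum over $k\ge K$, and integrate along radii using the distortion theorem. With probability at least $1-C2^{-K/20}$,
\begin{equation}\label{eq:equi}
|f^\eps(p)-f^\eps(p_K)|\le C2^{-K/10}\qquad\text{for all }p\in\lambda^\eps\text{ with }|p|\ge1-2^{-K}.
\end{equation}

Now pass to a subsequence and a probability space on which the branches towards all points of $\cQ$ converge a.s. We claim that $\lambda^\eps\to\lambda$. The component of $0$ in $\D\setminus\lambda^\eps$ converges in the Carath\'eodory sense to the inside of $\lambda$. So every point of $\lambda$ is a limit of points of $\lambda^\eps$, and no point inside $\lambda$ is. Next choose $w\in\cQ\cap D$ outside the limiting loop. The $w$-excursion converges, and its limit traces that same loop, since the two limiting branches agree until separation. When driving functions converge uniformly, the closed hulls eventually lie in any neighborhood of the limiting closed hull, by continuity of the Loewner equation on $\overline\D$. Here the limiting hull is $\lambda$ together with its inside, up to a convergent M\"obius change of coordinates. The claim follows from (E2).

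We also have $f^\eps\to f$ locally uniformly, and \eqref{eq:equi} passes to $f$ on $\lambda\cap\D$. Therefore $f^\eps(\lambda^\eps)$ converges in probability to the closure of $f(\lambda\cap\D)$, which is $\cL_{0,1}$. By the Markov property, each later loop is the image of a rotated and possibly reflected copy of the first loop under a convergent uniformizing map. Since $\cL_{0,1}$ is a compact subset of $\D$, these loops converge too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Put $M=s(\theta_0)$, $N=s(\theta_w)$ and $r=\delta^{1/4}$. While $0$ and $w$ are together, they reset at the same times and to the same value. In particular, $\theta_w$ makes no crossing before the loop starts.

\emph{Step 1: outside an event of probability $Cr$, a visible loop makes $N$ reach $r$ during its $w$-excursion.} Consider an excursion of $\theta_w$ from $0$ on which $N<r$, and let $I$ be the increment of $V$ over it. Then $\theta_w\le Cr$, so the duration is at most $I$ and $\arg W$ oscillates by at most $I+Cr$. The hull thus has diameter at most $C(\sqrt I+I+r)$. If it contains a visible loop, then $I\ge c$.

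By \eqref{eq:dom}, $I\le C\int dv/\beta_v$. Under It\^o's measure, the maximum $x$ of a Brownian excursion has density proportional to $x^{-2}$. Given $x$, the integral is $x$ times a square integrable variable, by Williams' decomposition \cite{RY}. By Chebyshev's inequality, the excursions with maximum below $r$ and $I\ge c$ have measure at most $Cr$. The local time of $\beta$ before its first crossing has finite mean, which completes this step.

\emph{Step 2: the loop is unlikely to make $N$ reach $r$.} Use the clock of the branch towards $0$. Let $\tau$ be the end of its first crossing and let $\sigma=\sigma_{0,w}\wedge\tau$. Before $\sigma$, the processes $M$ and $N$ vanish at the same times and are local martingales in between. Hence $MN-\langle M,N\rangle$ is a local martingale. Let $R_1$ be the first reset time at which $G_t(0,w)\le\delta$. Let $S_j$ be the first time after $R_j$ with $N=r$, and $R_{j+1}$ the first reset time after $S_j$. Cap all these times at $\sigma$.

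Suppose that $G_{D^\eps}(0,w)\le\delta$ and that $N$ reaches $r$ during the $w$-excursion of the loop. Then there is a $j$ with $R_j<\sigma$ such that, in the excursions in progress at time $S_j$, the process $M$ reaches $2\pi$ and $N$ reaches $r$. At time $S_j$ one of these two outcomes is already decided, since either $N=r$ or one of the two domains is monocolored. So the conditional probability of both is $M_{S_j}N_{S_j}/(2\pi r)$. By optional stopping on the intervals $[R_j,S_j]$ and \eqref{eq:had}, the total probability is at most
\[
\frac Cr\,\E\int_{R_1}^\sigma s'(\theta_0)s'(\theta_w)P\,dt
\le\frac Cr\Big(\E\int_{R_1}^\sigma P\,dt\Big)^{\frac12}\Big(\E\int_0^\sigma s'(\theta_0)^4dt\Big)^{\frac14}\Big(\E\int_0^\sigma s'(\theta_w)^4P^2dt\Big)^{\frac14}.
\]
The first expectation is at most $\delta$, by \eqref{eq:had}. The other two are at most $\E\int_0^\tau s'(\theta_0)^4dt$, as $P^2dt$ is the clock of $w$. By the time change and the occupation formula for $\beta$, this is at most $C\int_0^{2\pi}s'(x)^3dx\le C$.

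The two steps give the bound $Cr+C\delta^{1/2}/r\le C\delta^{1/4}$.
\end{proof}

\section{Liouville quantum gravity and mating of trees}

\subsection{Convergence of the quantum disk}\label{sec:disk}

Let $h$ be a Gaussian free field (GFF) plus a continuous function, with circle or semicircle averages $h_\delta$. Its area and length measures are the limits as $\delta\to0$ of
\begin{align*}
\mu^\eps_h&:\ (2\eps)^{-1}\delta^{\gamma^2/2}e^{\gamma h_\delta}\,d^2z, &\nu^\eps_h&:\ (2\eps)^{-1}\delta^{\gamma^2/4}e^{\gamma h_\delta/2}\,dz,\\
\mu_h&:\ (2\log\tfrac1\delta-h_\delta)\,\delta^2e^{2h_\delta}\,d^2z, &\nu_h&:\ (\log\tfrac1\delta-\tfrac12h_\delta)\,\delta\,e^{h_\delta}\,dz .
\end{align*}
They are covariant under the change of coordinates $h\mapsto h\circ\phi+Q_\gamma\log|\phi'|$, where $Q_\gamma=2/\gamma+\gamma/2$. This defines the length $\nu_h(\partial U)$ for a subdomain $U$. The critical measures have full support and no atoms \cite{DRSV,HP}.

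Let $h_2$ be the lateral part of a free boundary GFF on $\cS=\R\times(0,\pi)$. For $\eps\ge0$, let $(\cB^\eps_{\pm s})_{s\ge0}$ be two independent Brownian motions of speed $2$ and drift $\gamma/2-2/\gamma$, conditioned to stay negative. Let $l$ be the total boundary length for the field $\cB^\eps_{\re z}+h_2$. The \emph{unit boundary length disk} is obtained by subtracting $\frac2\gamma\log l$ from this field and weighting the law by $l^{4/\gamma^2-1}$. Transport it to $\D$ by the map sending $+\infty,-\infty,i\pi$ to $1,-1,i$, and call the result $h^\eps$. Set $\lqg^\eps=(\mu^\eps_{h^\eps},\nu^\eps_{h^\eps},h^\eps)$ and $\lqg=(\mu_h,\nu_h,h)$.

Besides Kahane's inequality \cite{Kah}, we need three results.
\begin{itemize}
\item[(C1)] For a fixed field as above, $\mu^\eps_h\to\mu_h$ in probability locally in the interior, and $\nu^\eps_h\to\nu_h$ in probability locally on a free boundary \cite{APS}; see also \cite[Section 2.3]{HP}.
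\item[(C2)] Let $Y$ be the total mass, normalized to have mean one, of the chaos with parameter $\gamma/2$ for the field on the circle with covariance $-2\log|x-y|$. Then $\E Y^q=\Gamma(1-q\gamma^2/4)/\Gamma(1-\gamma^2/4)^q$ for $q<1$ \cite{Rem}. In particular $\E(Y/\eps)^q\le C$ for $0<q\le4/5$.
\item[(C3)] For the binary branching random walk $(Y_v)$ with $N(0,2\log2)$ steps,
$\E\big[(\sum_{|v|=n}(4^{-n}e^{Y_v})^{3/2})^{1/2}\big]=n^{-9/8+o(1)}$ \cite[Theorem 1.6]{HS}.
\end{itemize}

\begin{proposition}\label{prop:disk}
We have $\lqg^\eps\Rightarrow\lqg$, with weak convergence of the measures on $\D$ and $\partial\D$, and convergence of the fields in $H^{-1}(\D)$.
\end{proposition}

\begin{proof}
Use the same $h_2$ for all $\eps$. By \cite{RP} we may take $\cB^\eps_{\pm s}=-|\mathbf b^\pm_{2s}+(2/\gamma-\gamma/2)s\,e_1|$, with $\mathbf b^\pm$ Brownian motions in $\R^3$. Then $|\cB^\eps_s-\cB^0_s|\le C\eps|s|$. So before normalization, the difference of the fields tends to $0$ in $L^2(\D)$, and the measures converge locally by (C1). Bounding the Gaussian density in $\R^3$ gives, for each fixed $a>0$,
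\[
\E\sup_{[k,k+1]}e^{a\cB^\eps}\le C_a(1+|k|)^{-3/2}.
\]
The field $h_2$ is stationary and independent of $\cB^\eps$. It therefore suffices to show that, on $\{0\le\re z\le1\}$, the masses of $\nu^\eps_{h_2}$ and $\mu^\eps_{h_2}$ have a uniformly bounded positive moment, and that no area escapes to $\partial\cS$. Indeed, subadditivity of small powers then controls the ends of the strip, so the total masses converge. It also bounds a positive moment of $l$, so the weight tends to $1$ in $L^1$.

The bound for lengths follows from (C2) and Kahane's inequality. The same bound holds for the area of a unit square under a field with covariance $-\log|z-w|+O(1)$. To see this, compose the field with a measure preserving, $\frac12$-H\"older space-filling curve. The covariance becomes at least $-\frac12\log|s-t|-C$, so Kahane's inequality applies again.

Now $h_2$ differs from a free boundary GFF by a Brownian motion in $\re z$, which is harmless by the Cauchy--Schwarz inequality. Write that GFF as $h^0+\mathfrak h$, with $h^0$ a zero boundary GFF and $\mathfrak h$ independent and harmonic. Cover our rectangle by Whitney squares $K$ of $\cS$, and put $q=3/(2\gamma)$. If $K$ has side $2^{-n}$, scaling and the inequality $2+\gamma^2/2\ge2\gamma$ give $\E\,\mu^\eps_{h^0}(K)^q\le C2^{-3n}$. The total area $m_n$ of the squares of side $2^{-n}$ thus satisfies
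\[
\E[m_n^q\mid\mathfrak h]\le C\Sigma_n,\qquad\Sigma_n=\sum_K\big(4^{-n}e^{\sup_K\mathfrak h}\big)^{3/2}\le C2^{-n}\sum_K\int_{2K}e^{3\mathfrak h/2}\,d^2z,
\]
where the last step uses subharmonicity. Near the real line $\mathfrak h$ has covariance $-2\log|z-\bar w|+O(1)$, and similarly near the upper boundary. Up to an additive constant, this dominates the covariance of the branching random walk on dyadic intervals, and the variances agree. By Kahane's inequality and (C3), $\E\,m_n^{q/2}\le C\,\E\Sigma_n^{1/2}\le n^{-9/8+o(1)}$, uniformly in $\eps$. This is summable, which proves both claims about area.
\end{proof}

\subsection{Mating of trees}

Draw the exploration independently of $h^\eps$, and parametrize the space-filling curve by area. Let $(L,R)$ be its left and right boundary lengths, started from $(0,1)$. Put
\[
a_\eps=\tan(\pi\alpha/2),\qquad X^\eps=(A^\eps,B^\eps)=(a_\eps(L+R),\,R-L),\qquad\mathcal C_\eps=\{(a,b):a>a_\eps|b|\}.
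\]
A time $s\le t$ is \emph{ancestor-free} relative to $t$ if there is no $t'\in(s,t]$ with $X^\eps([s,t'))\subset X^\eps_{t'}+\mathcal C_\eps$. These times form a closed set $\cI^{\eps,t}$, whose complementary intervals we call \emph{gaps}. Let $\mathfrak U^\eps_z$ be the ordered family of monocolored components cut off from $z$.

The following is the subcritical theorem; see \cite[Section 1.4.2]{DMS}, \cite[Theorems 2.1 and 7.3]{MS} and \cite[Theorem 1.1]{AG}. The variance is computed in \cite{ARS}, and \cite{DPW} treats (c) by excursion theory.

\begin{theorem}\label{thm:mot}
\begin{itemize}
\item[(a)] $X^\eps$ is a planar Brownian motion with independent coordinates of variance $2a_\eps/\eps$, started from $(a_\eps,1)$ and conditioned to leave $\mathcal C_\eps$ at the apex. Its duration $\zeta^\eps$ is the area of the disk.
\item[(b)] Let $y$ be sampled from the area measure, and let $u$ be the time at which it is visited. The components in $\mathfrak U^\eps_y$ are filled during the gaps of $\cI^{\eps,u}$. The increment of $B^\eps$ over a gap is the boundary length of the component, with sign $+$ for red and $-$ for blue. Given all their lengths and areas, the components are independent quantum disks with those lengths and areas.
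\item[(c)] For the unconditioned Brownian motion on $(-\infty,0]$, the ancestor-free times relative to $0$, read backwards, are the closed range of a stable subordinator of index $2/\gamma^2$. The paths in the gaps form a Poisson point process. Given its length $l$, a gap has duration $l^2$ times an independent copy of $\zeta^\eps$.
\end{itemize}
\end{theorem}

Note that $2a_\eps/\eps\to\pi$. Accordingly, let $X=(A,B)$ be a Brownian excursion of variance $\pi$ in the right half-plane, from $(0,1)$ to $(0,0)$, with duration $\zeta$. Its ancestor-free set is $\cI^t=\{s\le t:A_s=\min_{[s,t]}A\}$, with local time $\ell^t_s=\min_{[s,t]}A$.

For $\eps>0$, the local time $\ell^{\eps,t}$ of $\cI^{\eps,t}$ is defined by counting small gaps, up to a deterministic factor. We fix the factor so that the subordinators in (c) converge in law to their counterpart for $\eps=0$. Let $T^{\eps,t}$ be the right-continuous inverse of $\ell^{\eps,t}$, and let $\widehat X^{\eps,t}=(\widehat A^{\eps,t},\widehat B^{\eps,t})=X^\eps\circ T^{\eps,t}$. All processes are extended by constants. Set
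\[
\be^\eps=\big(X^\eps,(\cI^{\eps,t},\ell^{\eps,t},T^{\eps,t},\widehat X^{\eps,t})_{t\in\mathbb Q_+}\big),
\]
with a cemetery value for $t\ge\zeta^\eps$, and define $\be$ in the same way. Sets carry the Hausdorff topology and processes the Skorokhod topology.

\subsection{Convergence of the Brownian functionals}

\begin{proposition}\label{prop:bm}
We have $(\be^\eps,\zeta^\eps)\Rightarrow(\be,\zeta)$. Moreover, the following hold for each $t>0$, on the event that $t$ is less than the duration.
\begin{itemize}
\item[(a)] If $\PP(\zeta^\eps\in E^\eps)\to0$ and $\delta>0$, then with probability tending to one, no gap of $\cI^{\eps,t}$ longer than $\delta$ has its ratio $\mathrm{duration}/\mathrm{length}^2$ in $E^\eps$.
\item[(b)] Let $N_\delta$ count the jumps $\Delta$ of $\widehat B^t$ with $|\Delta|\in(\delta/2,\delta)$. Then a.s.
\[
A_t=\frac\pi2\lim_{\delta\to0}\delta N_\delta,\qquad B_t=1+\lim_{\delta\to0}\sum_{|\Delta|>\delta}\Delta .
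\]
\end{itemize}
All these statements also hold with independent uniform times of the excursion in place of fixed times.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one path.} There are affine similarities $\Lambda_\eps\to\mathrm{id}$ that give $X^\eps$ variance $\pi$, move its starting point to $i$, and put the side of the cone through this point on the imaginary axis. Let $Z$ start from $i$, with coordinates a three-dimensional Bessel process and an independent Brownian motion, both of speed $\pi$. Both $\Lambda_\eps X^\eps$ and $X$ are Doob transforms of $Z$ killed on leaving the relevant cone. The transforming function is the Poisson kernel at the apex divided by $\re x$, normalized to equal $1$ at $i$. These kernels are explicit powers and converge as $\eps\to0$. So the densities of the paths, stopped on hitting a small disk about $0$, converge a.s. By Scheff\'e's lemma the stopped paths converge in total variation.

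The rest of the path is uniformly small in size and duration, because $|X^\eps|$ is a Bessel process of dimension $2-8/\gamma^2<0$. We can therefore couple so that $X^\eps\to X$ and $\zeta^\eps\to\zeta$ in probability, and so that $\Lambda_\eps X^\eps=X$ on $[0,\zeta-o(1)]$ with probability tending to one. It remains to study the $\eps$-functionals of $\Lambda_\eps^{-1}X$.

\emph{Step 2: the unconditioned path.} Let $\omega$ be a planar Brownian motion of variance $\pi$ on $(-\infty,0]$. Let $T^\eps$ be the subordinator that Theorem \ref{thm:mot}(c) associates with $\Lambda_\eps^{-1}\omega$, and let $T$ be its counterpart for $\omega$ and the half-plane. The rotated cone lies in the half-plane, so the closed range of $T^\eps$ contains that of $T$. In a subsequential limit $(\omega,T')$ of $(\omega,T^\eps)$, the range of $T'$ thus contains that of $T$, and $T'$ has the law of $T$. For each rational $s$, the first points of the two ranges after $s$ are ordered and have the same law, so they are equal. Hence the ranges agree, and $T'=T$. This shows that $T^\eps\to T$ in probability. The other three functionals then converge too, since $T$ is strictly increasing and $\omega$ is continuous.

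Consider the gaps up to a fixed local time. Limiting gaps have nonzero length, so with high probability those of duration at least $\delta$ have length at least some $\delta'>0$. The number of the latter is tight, and their ratios are independent copies of $\zeta^\eps$. This gives (a) for $\omega$. By Spitzer's theorem, $\im\omega$ evaluated along $T$ is a Cauchy process with L\'evy measure $dx/(\pi x^2)$. The law of large numbers for its jumps and the L\'evy--It\^o decomposition give (b) for the increments of $\omega$.

\emph{Step 3: transfer.} Stop $\omega$, run backwards, when its real part has decreased by $1$. Rescale this piece to have duration $t$, and translate it to start at $i$. The terminal value of its real part has a positive density. Given this value, the coordinates are a three-dimensional Bessel bridge and an independent Brownian motion, by Williams' time reversal \cite{RY}. So the piece has a law equivalent to that of $Z|_{[0,t]}$. On $\{t<\zeta\}$, the law of $X|_{[0,t]}$ is absolutely continuous with respect to it. The conclusions of Step 2 are preserved by this stopping (a.s.\ $T$ does not jump at $1$), by Brownian scaling, and by absolute continuity.

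Finally, uniform times for $X^\eps$ and $X$ can be coupled to coincide with probability tending to one. Fubini's theorem then gives the last assertion.
\end{proof}

\subsection{Limits of the monocolored components}

Given the disk and the exploration, sample independent points $y^\eps_1,y^\eps_2,\dots$ from the normalized area measure. Their visiting times $u^\eps_k$ are independent and uniform on $(0,\zeta^\eps)$. Fix distinct $i,j,k$, and work on the event that $y^\eps_i$ and $y^\eps_j$ lie in the same component $U\in\mathfrak U^\eps_{y_k^\eps}$. Let $l^\eps$ be its boundary length. Let $\phi^\eps:\D\to U$ be the conformal map with $\phi^\eps(0)=y^\eps_i$ and $\phi^\eps(x^\eps)=y^\eps_j$ for some $x^\eps\in(0,1)$. Put
\[
\check h^\eps=h^\eps\circ\phi^\eps+Q_\gamma\log|(\phi^\eps)'|-\tfrac2\gamma\log l^\eps .
\]

\begin{proposition}\label{prop:comp}
The pairs $(\check h^\eps,x^\eps)$ are tight in $H^{-1}_{\rm loc}(\D)\times(0,1)$. Every subsequential limit satisfies $\nu_{\check h}(\partial\D)=1$ a.s.
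\end{proposition}

\begin{proof}
Let $\mathbb Q^\eps$ be the law of the same pair built from the unit boundary length disk with two sampled points. By Proposition \ref{prop:disk}, $\mathbb Q^\eps$ converges to its critical counterpart, under which the boundary length is $1$. It suffices to prove contiguity: if $\eta_\eps=\mathbb Q^\eps(F^\eps)\to0$, then $\PP((\check h^\eps,x^\eps)\in F^\eps)\to0$. Applied to complements of compact sets and to small neighborhoods of compact null sets, this gives tightness and absolute continuity of every limit.

Let $E^\eps$ be the set of areas given which $F^\eps$ has $\mathbb Q^\eps$-conditional probability above $\sqrt{\eta_\eps}$. Then $\PP(\zeta^\eps\in E^\eps)\le\sqrt{\eta_\eps}$. Attach two independently sampled points to every component in $\mathfrak U^\eps_{y_k^\eps}$; for $U$ we may take these to be $y^\eps_i$ and $y^\eps_j$. By Theorem \ref{thm:mot}(b), a component whose ratio area$/$length$^2$ is outside $E^\eps$ produces a pair in $F^\eps$ with conditional probability at most $\sqrt{\eta_\eps}$. For small $\delta$, the component $U$ has area above $\delta$ with high probability. There are at most $\zeta^\eps/\delta$ such components, and by Proposition \ref{prop:bm}(a) with high probability none has its ratio in $E^\eps$. A union bound concludes.
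\end{proof}

\section{The uniform space-filling SLE$_4$}

We will see that every separation in the uniform exploration creates exactly two components. Order them by a fair coin, independently for different separations and independently of the exploration. This defines an order $\prec$ and variables $\mathcal O_{z,w}=1_{\{z\preceq w\}}$.

\begin{proposition}\label{prop:tree}
Let $z^\eps_1,\dots,z^\eps_n$ be deterministic points converging to distinct points $z_1,\dots,z_n$ of $\D$. The branches towards them and their order converge jointly in law to those of the uniform exploration with coins.
\end{proposition}

We first prove that separation times converge. We then treat the order of two points, and conclude by induction.

\subsection{Convergence of separation times}

Take as \emph{targets} the points of $\cQ$, the points $y^\eps_k$ and the points $z^\eps_j$. By Sections 2 and 3, the following are jointly tight:
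\begin{itemize}
\item the targets, their branches, loops and order, and their separation times in $[0,\infty]$;
\item $\lqg^\eps$, $\be^\eps$, the times $u^\eps_k$ with their Brownian functionals, and the pairs of Proposition \ref{prop:comp}.
\end{itemize}
Along any sequence $\eps\downarrow0$ we may pass to a subsequence and assume that they all converge a.s. We call this a \emph{joint limit}. Write $\sigma^*_{z,w}$ for the limit of $\sigma^\eps_{z,w}$, and keep $\sigma_{z,w}\le\sigma^*_{z,w}$ for the separation time of the limiting branch. By \eqref{eq:green}, limiting branches agree until $\sigma_{z,w}$.

Conditionally on $\lqg$, $\be$ and the objects indexed by $\cQ$, the $y_k$ are independent samples from $\mu_h$ and the $u_k$ are independent and uniform on $(0,\zeta)$. This is because the same holds for each $\eps$. In particular both sequences are dense. Given the $y_k$, each limiting branch is a branch of the uniform exploration. By (E3) and the strong Markov property,
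\begin{equation}\label{eq:reset}
\sigma_{z,w}\text{ is a finite reset time, and excursions of $\theta_z$ accumulate at it from the right.}
\end{equation}

\begin{lemma}\label{lem:byloop}
Suppose that $\sigma_{z,w}$ is the end of an excursion $[t_0,t_1]$ of $\theta_z$. As this excursion ends, $\theta_z$ and $\theta_w$ tend to opposite ends of $[0,2\pi]$. If it is not a crossing, then $\sigma^*_{z,w}=t_1$.
\end{lemma}

\begin{proof}
Before time $t_1$ the points $O_t$, $W_t$ and $g_t(w)$ converge, so $\theta_w/2\pi$ is the red harmonic measure in the limit as well. The points $z$ and $w$ lie on opposite sides of the loop. As the loop closes, each of them sees only one color, and the two colors differ. This is the first claim.

Now suppose that $\theta_z$ goes from $0$ to $0$, the other case being symmetric. If $\sigma^\eps_{z,w}>t^\eps_1$ for infinitely many $\eps$, then $[t^\eps_0,t^\eps_1]$ is also an excursion of $\theta^\eps_w$ from $0$ to $0$, up to time change. Since the branch towards $w$ converges, so does this excursion, and its limit has maximum less than $2\pi$. This contradicts the first claim.
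\end{proof}

Write $m(i,j)$ for the minimum of $A$ between $u_i$ and $u_j$, and abbreviate $\sigma_{y_i,y_j}$ to $\sigma_{ij}$.

\begin{lemma}\label{lem:sep}
In every joint limit, a.s.\ for all targets $z,w,v$ with distinct limits:
\begin{itemize}
\item[(a)] $\sigma^*_{z,w}=\sigma_{z,w}$;
\item[(b)] $\sigma_{z,v}<\sigma_{z,w}$ if and only if $\sigma^\eps_{z,v}<\sigma^\eps_{z,w}$ for all small $\eps$.
\end{itemize}
In particular the limiting tree is binary. Moreover, $\sigma_{ik}<\sigma_{ij}$ if and only if $m(i,k)<m(i,j)$.
\end{lemma}

\begin{proof}
Consider first three sampled points with $u_1<u_2<u_3$. The first to be separated from the other two is $y^\eps_1$ or $y^\eps_3$. It is $y^\eps_3$ exactly when $u^\eps_1$ and $u^\eps_2$ lie in the same gap of $\cI^{\eps,u^\eps_3}$. For small $\eps$ this is equivalent to $m(1,2)>m(2,3)$, by convergence of the gaps. Since a.s.\ $m(1,2)\ne m(2,3)$, we obtain for all distinct $i,j,k$ and small $\eps$
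\begin{equation}\label{eq:shape}
\sigma^\eps_{ik}<\sigma^\eps_{ij}\iff m(i,k)<m(i,j).
\end{equation}

Suppose that $m(i,k)<m(i,j)$. The function $t\mapsto\min_{[u_i,t]}A$ decreases continuously to $0$, and the $u_n$ are dense. So there is $u_n>u_i\vee u_j$ with $m(i,k)<m(i,n)<m(i,j)$. For small $\eps$, the points $y^\eps_i$ and $y^\eps_j$ then lie in the same monocolored component cut off from $y^\eps_n$. By Proposition \ref{prop:comp}, their Green function in this component has a positive limit. Thus $\sigma^*_{in}<\sigma_{ij}$ by \eqref{eq:green}, while $\sigma^*_{ik}\le\sigma^*_{in}$ by \eqref{eq:shape}. We have shown that
\begin{equation}\label{eq:strict}
m(i,k)<m(i,j)\ \Longrightarrow\ \sigma^*_{ik}<\sigma_{ij}.
\end{equation}

Assume now that $\sigma_{ij}<\sigma^*_{ij}$. By \eqref{eq:reset}, the interval between these times contains an excursion $[t_0,t_1]$ of $\theta_{y_i}$ that is not a crossing. Its loop surrounds some $y_k$, and $\sigma^*_{ik}=t_1<\sigma^*_{ij}$ by Lemma \ref{lem:byloop}. Then \eqref{eq:shape} and \eqref{eq:strict} give $t_1<\sigma_{ij}$, a contradiction. This proves (a) for sampled points, and the other claims for them follow from \eqref{eq:shape} and \eqref{eq:strict}.

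Finally, take finitely many general targets, and $T$ larger than all their times $\sigma_{z,w}$. By Koebe's theorem, $D^\eps_z(T)$ contains a ball about $z$ that does not depend on $\eps$. Replace each target by a point $y_k$ in its ball. Up to time $T$ this changes the branches only by convergent time changes, so (a) and (b) carry over.
\end{proof}

\subsection{Convergence of the order of two points}\label{sec:coin}

\begin{lemma}\label{lem:coin}
Start the exploration with arbitrary tip and force point, and let $p^\eps$ be the probability that $0\prec w$. The following hold uniformly over these two points and over $w$ in a compact subset of $\D\setminus\{0\}$.
\begin{itemize}
\item[(a)] If the initial domain is monocolored, then $p^\eps\to1/2$.
\item[(b)] If initially $|\theta_0-\theta_w|\ge2\pi-\delta$, then $\limsup_{\eps\to0}|p^\eps-1/2|\le C\delta^{1/2}$.
\end{itemize}
\end{lemma}

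\begin{proof}
(a) By rotation and reflection we may start at $1$ in a blue domain. The times $\sigma^\eps_{w,0}$ are tight by Lemma \ref{lem:sep}. So by Koebe's theorem, points close to $w$ are with high probability ordered like $w$ relative to $0$. The functions $p^\eps(w)$ are therefore asymptotically equicontinuous. Let $p$ be a locally uniform subsequential limit.

Run the branch towards $0$ until the first reset time after the time $\rho$ of \eqref{eq:mix}. This takes time $o(1)$, so the Loewner map moves $w$ by $o(1)$. By \eqref{eq:mix} and the strong Markov property, the new starting point is asymptotically uniform. Hence $p(w)$ equals its average over the circle of radius $|w|$. The automorphism fixing $1$ and sending $w$ to $0$ sends $0$ to a point $w'$ with $|w'|=|w|$. Thus $p(w)=1-p(w')=1-p(w)$.

(b) Map to the upper half-plane so that the curve is a chordal SLE$_\kp$ from $0$ to $\infty$. Let $Z^0_t,Z^w_t$ be the images of the two points under the centered Loewner flow, so that $\theta_0=2\arg Z^0$ and $\theta_w=2\arg Z^w$. Put $x_t=\log(-Z^w_t/Z^0_t)$. Then $|\im x_0|\le\delta/2$, and $\re x_0$ is bounded in terms of the hyperbolic distance between the points. With $q=1/Z^w-1/Z^0$, It\^o's formula gives
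\[
dx=\frac{\kp-4}2\tanh(x/2)\,q^2\,dt-\sqrt\kp\,q\,d\mathsf b .
\]
Let $F(x)=c_\alpha\int_0^x\cosh(v/2)^{-2\alpha}dv$, normalized by $F(\pm\infty)=\pm1$, so that $c_\alpha\le\alpha$. Then $F(x_t)$ is a local martingale. The function $F$ is uniformly bounded on the strip $|\im x|\le\pi/2$, and $F(x_0)\to0$.

Stop when $x$ leaves this strip or one of the points is swallowed. To leave the strip, one of the angles must move to distance $\pi/2$ from its end of $[0,2\pi]$ within the current excursion. This has probability at most $Cs(\delta)\le C\delta^{1/2}$. Otherwise the two angles stay apart, so one point is swallowed strictly before the other. That point lies in the monocolored component. So $F$ ends at $1$ if $0\prec w$ and at $-1$ if $w\prec0$. Optional stopping gives $|2p^\eps-1|\le|F(x_0)|+C\delta^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}

We use induction on $n$, the case $n=1$ being Proposition \ref{prop:branch}. Work in a joint limit and let $\sigma=\min_{j>1}\sigma_{z_1,z_j}$. By Lemma \ref{lem:sep}, the points split into two groups at time $\sigma$. For small $\eps$, the first separation splits them in the same way, at a time converging to $\sigma$.

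\emph{After the separation.} In each group choose a point, and run its branch from the separation to the next reset time. By \eqref{eq:reset}, this extra time tends to $0$. So the group is still together, and by \eqref{eq:green} its image under the Loewner map converges to a set of distinct points of $\D$. Condition on everything drawn so far, which determines the order of the groups. The two remaining explorations are independent and start from monocolored domains. The induction hypothesis applies to each, after a rotation and, if the domain is red, a reflection. The rotation does not affect the limiting law, by (E3). Hence, given $\mathbf D_{z_1}$ up to time $\sigma$ and the order of the groups, the limiting branches continue as two independent uniform explorations with coins.

\emph{The first coin.} It remains to show that the order of the groups is fair and independent of $\mathbf D_{z_1}$ up to time $\sigma$. For small $\delta$, let $S^\eps_\delta$ be the first time at which $G^\eps_t(z_1^\eps,w)=\delta$ for one of the other points $w$, and keep the name $w$ for that point. These times converge to some $S_\delta<\sigma$. As $\delta\to0$ we have $S_\delta\uparrow\sigma$, and with probability tending to one $w$ belongs to the other group.

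Let $R^\eps$ be the first time after $S^\eps_\delta$ at which $\theta_{z_1}$ resets or $|\theta_{z_1}-\theta_w|\ge2\pi-\delta$. Then $\limsup R^\eps<\sigma_{z_1,w}$ a.s. If $\sigma_{z_1,w}$ ends an excursion, this follows from Lemma \ref{lem:byloop}. If not, then by \eqref{eq:reset} some excursion ends strictly between $S_\delta$ and $\sigma_{z_1,w}$. By \eqref{eq:green}, the image of $w$ at time $R^\eps$ is therefore tight in $\D\setminus\{0\}$. Apply Lemma \ref{lem:coin} at time $R^\eps$. With $\mathcal F$ the filtration of the branch, this gives
\[
\limsup_{\eps\to0}\E\,\big|\PP(z^\eps_1\prec w\mid\mathcal F_{S^\eps_\delta})-\tfrac12\big|\le C\delta^{1/2}.
\]
Testing against bounded continuous functions of the stopped chain and letting $\delta\to0$ completes the proof.\qed

\section{Mating of trees at $\gamma=2$: joint convergence}

Let $\Gamma^\eps=(\cL^\eps_{z,i})_{z\in\cQ,\,i\ge1}$ be the nested CLE$_\kp$, and set
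\[
\cle^\eps=\big((\mathbf D^\eps_z)_{z\in\cQ},\Gamma^\eps,(\mathcal O^\eps_{z,w})_{z,w\in\cQ}\big).
\]
Define $\cle$ in the same way from the uniform exploration with coins. We use the product topology, with the Hausdorff metric on each loop.

For a point $z$ independent of $\cle$, the branch towards $z$ and the position of $z$ in the order are obtained from nearby rational points, by Koebe's theorem. Let
\[
\mathfrak U_z=\{D_w(\sigma_{w,z}):w\in\cQ,\ w\prec z\}
\]
be the ordered family of components that are cut off from $z$ and precede it. Put $\sgn U=+1$ if an odd number of loops of $\Gamma$ enclose $U$, and $\sgn U=-1$ otherwise. Here a loop encloses its own interior.

\begin{theorem}\label{thm:main}
As $\eps\downarrow0$, the triple $(\cle^\eps,\lqg^\eps,\be^\eps)$ converges in law to a triple $(\cle,\lqg,\be)$ with the marginals described above. The components $\cle$ and $\lqg$ are independent and together determine $\be$, while $\be$ does not determine $(\cle,\lqg)$.

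Let $z$ be sampled from $\mu_h$, normalized to be a probability measure, and put $t_z=\mu_h(\bigcup_{U\in\mathfrak U_z}U)$. Then the following hold a.s.
\begin{itemize}
\item[(i)] The duration of $X$ is $\mu_h(\D)$. Given $(\cle,\lqg,\be)$, the time $t_z$ is uniform on $(0,\mu_h(\D))$.
\item[(ii)] The ordered family $(\mu_h(U),\sgn(U)\,\nu_h(\partial U))_{U\in\mathfrak U_z}$ is the ordered family of jumps of $(T^{t_z},\widehat B^{t_z})$.
\item[(iii)] If $N_\delta$ is the number of $U\in\mathfrak U_z$ with $\nu_h(\partial U)\in(\delta/2,\delta)$, then
\[
A_{t_z}=\frac\pi2\lim_{\delta\to0}\delta N_\delta,\qquad
B_{t_z}=1+\lim_{\delta\to0}\sum_{U\in\mathfrak U_z:\ \nu_h(\partial U)>\delta}\sgn(U)\,\nu_h(\partial U).
\]
\end{itemize}
\end{theorem}

The series for $B_{t_z}$, which \cite{AHPS} writes as a plain sum, is not absolutely convergent. The truncation specifies its meaning.

\begin{proof}
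Take a joint limit. The marginals are identified by Propositions \ref{prop:loops}, \ref{prop:disk}, \ref{prop:bm} and \ref{prop:tree}. The independence of $\cle^\eps$ and $\lqg^\eps$ passes to the limit, as does the identity $\zeta^\eps=\mu^\eps_{h^\eps}(\D)$. We may take $z=y_1$.

\emph{Areas.} Every $U\in\mathfrak U_z$ contains some $y_i$ with $u_i<u_1$, and then $U=D_{y_i}(\sigma_{i1})$. Let $J$ be the gap of $\cI^{u_1}$ containing $u_i$. By Lemma \ref{lem:sep}, for $j\notin\{1,i\}$,
\[
y_j\in U\iff\sigma_{ij}>\sigma_{i1}\iff m(i,j)>m(i,1)\iff u_j\in J .
\]
Since $y_i\prec y_j$ exactly when $u_i<u_j$, the map $U\mapsto J$ is an order preserving bijection from $\mathfrak U_z$ onto the gaps. The law of large numbers for the two sequences $(y_j)$ and $(u_j)$ gives $\mu_h(U)=|J|$. As $\cI^{u_1}$ has zero Lebesgue measure, $t_z=u_1$. This proves (i).

\emph{Lengths and signs.} Pick a second point $y_j\in U$, and use the notation of Proposition \ref{prop:comp} with $k=1$. The branch towards $y_i$ and the time $\sigma^\eps_{i1}$ converge, so $\phi^\eps$ converges locally uniformly to a conformal map $\phi$ onto $U$. The increment of $B^\eps$ over the corresponding gap converges to the increment $\Delta\ne0$ of $B$ over $J$. Hence $l^\eps\to|\Delta|$ and
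\[
\check h=h\circ\phi+2\log|\phi'|-\log|\Delta| .
\]
Proposition \ref{prop:comp} now gives $\nu_h(\partial U)=|\Delta|$.

For $\eps>0$ the increment is positive exactly when the component is red, that is, when $\theta^\eps_{y_i}(\sigma^\eps_{i1})=2\pi$. So $\Delta>0$ exactly when $\theta_{y_i}(\sigma_{i1})=2\pi$. This means that an odd number of crossings has been completed by then, and these crossings trace precisely the loops enclosing $U$. We have proved (ii), and (iii) follows from Proposition \ref{prop:bm}(b).

\emph{Uniqueness.} By (iii), the pair $(t_z,X_{t_z})$ is an explicit function of $(\cle,\lqg,z)$. By (i), its conditional law given the triple is the image of the uniform law under $t\mapsto(t,X_t)$. This law determines the continuous path $X$. Thus $\be$ is a function of $(\cle,\lqg)$, and the function does not depend on the subsequence. All subsequential limits therefore have the same law.

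Finally, the rotation $x\mapsto-x$ preserves the law of $(\cle,\lqg)$ and leaves $\be$ unchanged, by the description just given. If $\be$ determined $h$, then $h$ would be a.s.\ invariant under this rotation, which it is not.
\end{proof}

\subsection{Discussion}

Like the original proof, this one passes through the subcritical theorem. It would be interesting to obtain the coupling directly at $\gamma=2$. Quantum gravity enters the proof of the purely Euclidean Proposition \ref{prop:tree} only through Lemma \ref{lem:sep}, and a direct SLE proof of that lemma would separate the two halves of the argument. The last paragraph of the proof concerns the embedded objects. It does not address the finer conjecture of \cite{AHPS} that $\be$ determines the decorated surface up to rewelding at the branch points.

\begin{thebibliography}{99}
\small
\bibitem{AD} E.~A\"id\'ekon and W.~Da Silva. Growth-fragmentation process embedded in a planar Brownian excursion. \emph{Probab. Theory Related Fields} 183, 2022.
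\bibitem{AG} M.~Ang and E.~Gwynne. Liouville quantum gravity surfaces with boundary as matings of trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem{ARS} M.~Ang, G.~Remy and X.~Sun. FZZ formula of boundary Liouville CFT via conformal welding. \emph{J. Eur. Math. Soc.}; arXiv:2104.09478.
\bibitem{AHPS} J.~Aru, N.~Holden, E.~Powell and X.~Sun. Brownian half-plane excursion and critical Liouville quantum gravity. \emph{J. Lond. Math. Soc.} 107:441--509, 2023.
\bibitem{APS} J.~Aru, E.~Powell and A.~Sep\'ulveda. Critical Liouville measure as a limit of subcritical measures. \emph{Electron. Commun. Probab.} 24, 2019.
\bibitem{DPW} W.~Da Silva, E.~Powell and A.~Watson. Growth-fragmentations, Brownian cone excursions and SLE$_6$ explorations of a quantum disc. arXiv:2501.03010.
\bibitem{Dub} J.~Dub\'edat. SLE and triangles. \emph{Electron. Commun. Probab.} 8, 2003.
\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.
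\bibitem{DRSV} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330, 2014.
\bibitem{HP} N.~Holden and E.~Powell. Conformal welding for critical Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem{HS} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37, 2009.
\bibitem{HRV} Y.~Huang, R.~Rhodes and V.~Vargas. Liouville quantum gravity on the unit disk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.
\bibitem{Kah} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.
\bibitem{Kam} E.~Kammerer. Distances on the CLE$_4$, critical Liouville quantum gravity and $3/2$-stable maps. arXiv:2311.08571.
\bibitem{KKMT} E.~Kammerer, K.~Kavvadias, J.~Miller and Y.~Tian. The conformally invariant metric on CLE$_4$ I--III. arXiv:2609.04138, 2609.04139, 2609.04140.
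\bibitem{KS} A.~Kemppainen and S.~Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45, 2017.
\bibitem{QLE} J.~Miller and S.~Sheffield. Quantum Loewner evolution. \emph{Duke Math. J.} 165, 2016.
\bibitem{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem{MS} J.~Miller and S.~Sheffield. Liouville quantum gravity spheres as matings of finite-diameter trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.
\bibitem{Rem} G.~Remy. The Fyodorov--Bouchaud formula and Liouville conformal field theory. \emph{Duke Math. J.} 169, 2020.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.
\bibitem{RP} L.~C.~G.~Rogers and J.~W.~Pitman. Markov functions. \emph{Ann. Probab.} 9, 1981.
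\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.
\bibitem{SS} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem{SW05} O.~Schramm and D.~B.~Wilson. SLE coordinate changes. \emph{New York J. Math.} 11, 2005.
\bibitem{She} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.
\bibitem{SW12} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.
\bibitem{WW} W.~Werner and H.~Wu. On conformally invariant CLE explorations. \emph{Comm. Math. Phys.} 320, 2013.
\end{thebibliography}

\end{document}
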